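\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\Op{\mathrm{Op}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\it Proof}~}{\quad\mbox{\tiny$\blacksquare$}\vskip0.3cm}
\numberwithin{equation}{section}

\title{Stability of the Hundsdorfer--Verwer scheme for\\
two-dimensional convection-diffusion equations:\\
proof of a conjecture of In 't Hout and Welfert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hundsdorfer--Verwer (HV) scheme is a standard second-order ADI method for
equations with mixed spatial derivatives.
In 't Hout \& Welfert [{\it Appl. Numer. Math.~\textbf{57} (2007)}] conjectured
that for two-dimensional convection-diffusion equations it is unconditionally
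stable, in the von Neumann sense, whenever its parameter satisfies
$\theta\ge\frac12+\frac16\sqrt3$.
We prove this conjecture; the bound on $\theta$ is sharp.
For smooth periodic variable coefficients we deduce stability and second-order
convergence uniformly in the size of the diffusion.
This holds at arbitrary Courant numbers if the convection coefficients have no
zeros, and an example shows that this proviso cannot be omitted.
\end{abstract}

\section{Introduction}\label{intro}
The method of lines replaces a time-dependent partial differential equation by
a large, stiff system of ordinary differential equations,
\begin{equation}\label{ODE}
U'(t)=F(t,U(t))\quad(t\ge0),\qquad U(0)=U_0 .
\end{equation}
In this paper the underlying equation is of convection-diffusion type,
\begin{equation}\label{PDE}
u_t=d_{11}u_{xx}+2d_{12}u_{xy}+d_{22}u_{yy}+c_1u_x+c_2u_y ,
\end{equation}
with a real vector $c=(c_j)$ and a real, symmetric, positive semi-definite matrix
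$D=(d_{ij})$.
Option pricing models with two correlated factors lead to such equations.
They contain both convection and a mixed derivative, and the convection may
dominate, see e.g.~\cite{HIH12,IHF10}.

Alternating Direction Implicit (ADI) schemes for (\ref{ODE}) start from a
splitting $F=F_0+F_1+F_2$.
The part $F_0$ comes from the term with $u_{xy}$, and $F_1$, $F_2$ collect the
remaining terms in the $x$ and $y$ directions.
Fix a parameter $\theta>0$ and a step size $\Delta t>0$, and put $t_n=n\Delta t$.
The {\it Hundsdorfer--Verwer (HV) scheme} computes $U_n\approx U(t_n)$ from
\begin{equation}\label{HV}
\left\{\begin{array}{l}
Y_0=U_{n-1}+\Delta t\,F(t_{n-1},U_{n-1}),\\[6pt]
Y_j=Y_{j-1}+\theta\Delta t\,(F_j(t_n,Y_j)-F_j(t_{n-1},U_{n-1}))\quad(j=1,2),\\[6pt]
\widetilde Y_0=Y_0+\frac12\Delta t\,(F(t_n,Y_2)-F(t_{n-1},U_{n-1})),\\[6pt]
\widetilde Y_j=\widetilde Y_{j-1}+\theta\Delta t\,(F_j(t_n,\widetilde Y_j)-F_j(t_n,Y_2))
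\quad(j=1,2),\\[6pt]
U_n=\widetilde Y_2 .
\end{array}\right.
\end{equation}
The scheme goes back to \cite{H02,HV03,V99} and was applied to equations with
mixed derivatives by In 't Hout \& Welfert \cite{IHW07}.
Its classical order is two for every $\theta$.
No stage is implicit in $F_0$, so only systems along grid lines have to be solved.

Unconditional stability of (\ref{HV}) in the sense of von Neumann is understood
when either the mixed derivative or the convection is absent.
For $d_{12}=0$, Lanser, Blom \& Verwer \cite{LBV01} obtained the necessary and
sufficient condition
\[
\theta\ge\theta_*:=\tfrac12+\tfrac16\sqrt3\approx0.789 .
\]
For $c=0$, In 't Hout \& Welfert \cite{IHW07,IHW09} proved stability for
$\theta\ge1-\frac12\sqrt2$, and In 't Hout \& Mishra \cite{IHM13} took the size of
$d_{12}$ into account.
For the full equation (\ref{PDE}) there are positive results on other methods,
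namely the Douglas and Craig--Sneyd schemes \cite{IHW07,MWW96} and the Modified
Craig--Sneyd (MCS) scheme with $\frac12\le\theta\le1$ \cite{IHM11}.

It was conjectured in \cite{IHW07} that the HV scheme is unconditionally stable
for all equations (\ref{PDE}) as soon as $\theta\ge\theta_*$; see also the review
in \cite[Sect.~3]{HIH12}.
The value $\theta_*$ has since become a common choice in computations
\cite{HIH12,IHF10}, but to our knowledge the conjecture has remained open.
The convergence theory of In 't Hout \& Wyns \cite{IHWy15,IHWy16} for the HV and
MCS schemes takes stability as a hypothesis.

To state the conjecture precisely, let $F_j(t,V)=A_jV$ with constant matrices
$A_j$ and write
\[
Z_j=\Delta t\,A_j,\quad Z=Z_0+Z_1+Z_2,\quad P=(I-\theta Z_1)(I-\theta Z_2),\quad
W=P^{-1}Z .
\]
Eliminating the stages in (\ref{HV}) gives $U_n=\cT U_{n-1}$ with
\begin{equation}\label{matrix}
\cT=I+2W-P^{-1}W+\tfrac12W^2 .
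\end{equation}
If the $Z_j$ are complex numbers $z_j$, then $\cT$ becomes
\begin{equation}\label{T}
T_\theta(z_0,z_1,z_2)=1+2\,\frac{z_0+z}{p}-\frac{z_0+z}{p^2}
+\frac12\,\frac{(z_0+z)^2}{p^2}\,,
\end{equation}
where $z=z_1+z_2$ and $p=(1-\theta z_1)(1-\theta z_2)$.
The numbers $z_j$ that arise from the usual finite difference (FD)
discretizations of (\ref{PDE}) obey \cite{IHW07}
\begin{equation}\label{cond}
\Re z_1\le0,\quad\Re z_2\le0,\quad|z_0|\le2\sqrt{\Re z_1\,\Re z_2}\,.
\end{equation}
The conjecture asserts that (\ref{cond}) implies $|T_\theta|\le1$ if
$\theta\ge\theta_*$.

We prove it by the method that In 't Hout \& Mishra \cite{IHM11} used for the MCS
scheme.
They control $z_0/p$ by a Cauchy--Schwarz argument from \cite{IHW07}, estimate the
stability function term by term in powers of $z_0$, and compare the result with
the real case, where the estimate equals one.
Their stability function depends only on $z_0/p$ and $z/p$.
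The obstacle in (\ref{T}) is the third variable $1/p$.
We remove it by showing that the same Cauchy--Schwarz argument reduces the problem
to the case $z_1=z_2$.

Sect.~\ref{results} contains the proof of the conjecture, for arbitrary complex
$z_0$.
In Sect.~\ref{appl} we apply it to (\ref{PDE}), first with constant and then with
variable coefficients.
In the latter case the $A_j$ do not commute, and we derive stability and error
bounds that remain valid as the diffusion tends to zero.

\section{Stability results for the HV scheme}\label{results}
Throughout this section we write
\[
\lambda=1/\theta,\qquad k=2-\lambda,\qquad E=\lambda^2-6\lambda+6=k^2+2(1-\lambda).
\]
The condition $\theta\ge\theta_*$ is the same as $\lambda\le3-\sqrt3$, and
$3-\sqrt3$ is the smaller zero of $E$.
With
\[
\Phi(v,q)=1-\lambda v(2-q)+\tfrac12\lambda^2v^2
\]
formula (\ref{T}) reads
\begin{equation}\label{vq}
T_\theta(z_0,z_1,z_2)=\Phi(v,q),\qquad v=-\theta\,\frac{z_0+z}{p}\,,\quad q=\frac1p\,.
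\end{equation}
To each $\sigma\in\C$ we attach the number $w=2\sigma(1-\sigma)$ and the real
numbers
\[
a=|\sigma|^2,\quad b=|1-\sigma|^2,\quad r=2(\Re\sigma-|\sigma|^2),\quad
d=4(\Im\sigma)^2 .
\]
They describe the case $z_1=z_2$.
Indeed, for $\sigma=1/(1-\theta z_1)$ one then has $q=\sigma^2$ and
$v=w-\theta z_0/p$, and (\ref{cond}) turns into $|v-w|\le r$.

We shall compare the two complex numbers
\[
\Phi_0=\Phi(w,\sigma^2),\qquad\Phi_1=2-\sigma^2-\lambda w
\]
with their real counterparts
\[
f_0=\Phi(r,a),\qquad f_1=2-a-\lambda r .
\]

\begin{lemma}\label{Lident}
For all $\sigma\in\C$ and $\lambda>0$ we have $a+b+r=1$ and
\begin{equation}\label{ident}
|\Phi_0|^2=f_0^2-\lambda dH,\qquad|\Phi_1|^2=f_1^2+(k^2-2)\,d,
\end{equation}
where
\begin{equation}\label{H}
H=kE\,ab+E\,ar+(4-3\lambda)\,b^2+(E+k^2)\,br+k^2(1-\tfrac14\lambda)\,r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The definitions and the relation $2\sigma(1-\bar\sigma)=r+2\ii\,\Im\sigma$ give
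$a+b+r=1$ and
\[
|w|^2=4ab=r^2+d,\quad\Re w=r+d,\quad\Re(\sigma^2)=a-\tfrac12d,\quad
\Re(\bar w\sigma^2)=ar .
\]
Hence, for every real $\kappa$,
\begin{equation}\label{kappa}
|2-\sigma^2-\kappa w|^2=(2-a-\kappa r)^2+(\kappa^2-4\kappa+2)\,d .
\end{equation}
The choice $\kappa=\lambda$ is the second identity in (\ref{ident}).

Next put $G=2-\sigma^2-\frac12\lambda w$ and $g=2-a-\frac12\lambda r$.
Then
\[
\Phi_0=1-\lambda wG,\qquad f_0=1-\lambda rg,\qquad
g=1+e\quad\text{with}\quad e=b+\tfrac12kr .
\]
We have $\Re G=g+\frac12(1-\lambda)d$ and $\Re(\bar wG)=rg+(2-\frac12\lambda)d$.
From $\Re(wG)=2\,\Re w\,\Re G-\Re(\bar wG)$ and from (\ref{kappa}) with
$\kappa=\frac12\lambda$ we obtain
\begin{align*}
\Re(wG)&=rg+d\left[2e+\tfrac12\lambda+(1-\lambda)(r+d)\right],\\
|wG|^2&=r^2g^2+d\left[(1+e)^2+(\lambda^2-8\lambda+8)\,ab\right].
\end{align*}
Thus the first identity in (\ref{ident}) holds with
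\[
H=2ke-\lambda e^2+2(1-\lambda)(r+d)-\lambda(\lambda^2-8\lambda+8)\,ab .
\]
We make this homogeneous in $a,b,r$ by inserting
\[
2ke=(2kb+k^2r)(a+b+r),\qquad r+d=r(a+b)+4ab .
\]
The coefficient of $ab$ becomes $12-18\lambda+8\lambda^2-\lambda^3=kE$.
Those of $ar$, $b^2$, $br$, $r^2$ are, in this order,
\[
k^2+2(1-\lambda),\quad2k-\lambda,\quad2k+k^2-\lambda k+2(1-\lambda),\quad
k^2-\tfrac14\lambda k^2 ,
\]
in agreement with (\ref{H}).
\end{proof}

The necessary condition of Lanser, Blom \& Verwer \cite{LBV01} can be read off
from this lemma.
We include the argument because it shows where $\theta_*$ comes from.

\begin{theorem}\label{Tnec}
If $|T_\theta(0,\ii y,\ii y)|\le1$ for all $y\in\R$, then $\theta\ge\theta_*$.
\end{theorem}

\begin{proof}
For $\sigma=1/(1-\ii\theta y)$ we have $r=0$, $f_0=1$ and $d=4ab$, so that
\[
|T_\theta(0,\ii y,\ii y)|^2=|\Phi_0|^2=1-4\lambda ab^2\,[\,kEa+(4-3\lambda)b\,].
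\]
Here $a=1-b$ takes every value in $(0,1)$.
Letting $a\to0$ gives $\lambda\le\frac43$, and letting $a\to1$ then gives $E\ge0$.
Hence $\lambda\le3-\sqrt3$.
\end{proof}

For sufficiency we first treat the case $z_1=z_2$.

\begin{lemma}\label{Ldiag}
Let $\theta\ge\theta_*$.
If $v,\sigma\in\C$ satisfy
\begin{equation}\label{diag}
|v-2\sigma(1-\sigma)|\le2(\Re\sigma-|\sigma|^2),
\end{equation}
then $|\Phi(v,\sigma^2)|\le1$.
\end{lemma}

\begin{proof}
Since $\Phi(v,\sigma^2)=\Phi_0-\lambda\Phi_1(v-w)+\frac12\lambda^2(v-w)^2$ and
$|v-w|\le r$,
\begin{equation}\label{triangle}
|\Phi(v,\sigma^2)|\le|\Phi_0|+\lambda r|\Phi_1|+\tfrac12\lambda^2r^2 .
\end{equation}
The inequality $r\ge0$ places $\sigma$ in the disc $|\sigma-\frac12|\le\frac12$.
As $\lambda\le3-\sqrt3<\frac43$, all five coefficients in (\ref{H}) are
nonnegative and the last one is positive.
So $H\ge0$ on the disc and $H>0$ in its interior.

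We claim that $0\le f_0\le1$ on the disc.
The upper bound follows from $f_0=1-\lambda r(1+b+\frac12kr)$.
On each of the two open half-discs $\{r>0,\ \pm\Im\sigma>0\}$, identity
(\ref{ident}) gives $f_0^2\ge\lambda dH>0$, so $f_0$ has constant sign there.
This sign is positive, because $f_0=1$ on the circle $r=0$.
The claim follows by continuity.

Consequently $|\Phi_0|\le f_0\le1$, and
$\lambda dH=f_0^2-|\Phi_0|^2\le2(f_0-|\Phi_0|)$.
That is,
\begin{equation}\label{est0}
|\Phi_0|\le f_0-\tfrac12\lambda dH .
\end{equation}
We next show that
\begin{equation}\label{est1}
r|\Phi_1|\le rf_1+\tfrac12dH .
\end{equation}
Note that $f_1=1+b+(1-\lambda)r\ge1-r\ge0$.
If $k^2\le2$, then (\ref{ident}) gives $|\Phi_1|\le f_1$, and (\ref{est1}) holds.
If $k^2>2$, then $\lambda<1$ and $f_1\ge1$, and (\ref{ident}) gives
$|\Phi_1|\le f_1+\frac12(k^2-2)d$.
In this case the coefficients of $ar$, $br$ and $r^2$ in (\ref{H}) are all at
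least $k^2-1$.
Therefore $H\ge(k^2-1)\,r(a+b+r)\ge(k^2-2)\,r$, and (\ref{est1}) holds again.

When (\ref{est0}) and (\ref{est1}) are inserted into (\ref{triangle}), the terms
with $H$ cancel, and we are left with
$f_0+\lambda rf_1+\frac12\lambda^2r^2=1$.
\end{proof}

The next lemma reduces the general case to the one just treated.
Inequality (\ref{CS}) in its proof is the Cauchy--Schwarz estimate of
\cite{IHM11,IHW07}, which serves here to make a quadratic form positive definite.
The subsequent choice of two points on a level curve of this form is of the kind
used in the rank-one decomposition of Sturm \& Zhang \cite{SZ03}.

\begin{lemma}\label{Lred}
Let $\theta>0$, let $z_0,z_1,z_2\in\C$ satisfy $(\ref{cond})$ with strict
inequalities, and let $v,q$ be given by $(\ref{vq})$.
Then $q$ is a convex combination of two numbers $\sigma_+^2$ and $\sigma_-^2$ such
that both pairs $(v,\sigma_\pm)$ satisfy $(\ref{diag})$.
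\end{lemma}

\begin{proof}
Put $R=1-2v$ and $\zeta_j=(1+\theta z_j)/(1-\theta z_j)$ for $j=1,2$.
Then
\[
4q=(1+\zeta_1)(1+\zeta_2),\qquad R=\zeta_1\zeta_2+\frac{2\theta z_0}{p}\,,\qquad
1-|\zeta_j|^2=\frac{-4\theta\,\Re z_j}{|1-\theta z_j|^2}>0 .
\]
The assumption on $z_0$ thus reads
\begin{equation}\label{cayley}
|R-\zeta_1\zeta_2|^2<(1-|\zeta_1|^2)(1-|\zeta_2|^2),
\end{equation}
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
|R|<|\zeta_1||\zeta_2|+\sqrt{1-|\zeta_1|^2}\,\sqrt{1-|\zeta_2|^2}\le1 .
\end{equation}
Consider on $\C=\R^2$ the real quadratic form
\[
N(\zeta)=2|\zeta|^2-2\,\Re(\bar R\zeta^2)\ge2(1-|R|)\,|\zeta|^2 ,
\]
which is positive definite by (\ref{CS}).
Write $\zeta_1=\xi+\ii\eta$ and $\zeta_2=\xi-\ii\eta$ with {\it complex} $\xi,\eta$.
Then $\zeta_1\zeta_2=\xi^2+\eta^2$ and
$|\zeta_1|^2+|\zeta_2|^2=2|\xi|^2+2|\eta|^2$.
Expanding (\ref{cayley}), we find
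\begin{equation}\label{Nsum}
N(\xi)+N(\eta)<1-|R|^2 .
\end{equation}

If $\eta\ne0$, then $N(\xi+t\eta)-N(\xi)-N(\eta)$ is a quadratic polynomial in
$t\in\R$ with leading coefficient $N(\eta)>0$ and constant term $-N(\eta)$.
It has two zeros $t_-<0<t_+$ with $t_+t_-=-1$.
If $\eta=0$, it vanishes identically and we take $t_\pm=\pm1$.
The positive weights $\omega_\pm=\mp t_\mp/(t_+-t_-)$ satisfy
\[
\omega_++\omega_-=1,\qquad\omega_+t_++\omega_-t_-=0,\qquad
\omega_+t_+^2+\omega_-t_-^2=1 .
\]
Set $\zeta_\pm=\xi+t_\pm\eta$ and $\sigma_\pm=\frac12(1+\zeta_\pm)$.
Then
\[
\omega_+\sigma_+^2+\omega_-\sigma_-^2=\tfrac14\left[(1+\xi)^2+\eta^2\right]
=\tfrac14(1+\zeta_1)(1+\zeta_2)=q .
\]
By (\ref{Nsum}) we have $N(\zeta_\pm)<1-|R|^2$.
This implies $|\zeta_\pm|^2<\frac12(1+|R|)<1$, and it can be rewritten as
$|R-\zeta_\pm^2|^2<(1-|\zeta_\pm|^2)^2$.
Hence
\[
|v-2\sigma_\pm(1-\sigma_\pm)|=\tfrac12|R-\zeta_\pm^2|
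<\tfrac12(1-|\zeta_\pm|^2)=2(\Re\sigma_\pm-|\sigma_\pm|^2),
\]
as required.
\end{proof}

We arrive at the main result, which confirms the conjecture.

\begin{theorem}\label{Tmain}
The bound $|T_\theta(z_0,z_1,z_2)|\le1$ holds for all $z_0,z_1,z_2\in\C$
satisfying $(\ref{cond})$ if and only if $\theta\ge\frac12+\frac16\sqrt3$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{Tnec}.
Let $\theta\ge\theta_*$.
Subtracting a small positive number from $z_1$ and $z_2$ makes all inequalities in
(\ref{cond}) strict, so by continuity we may assume that they are.
The function $\Phi(v,q)$ is affine in $q$.
By Lemma \ref{Lred}, $T_\theta=\Phi(v,q)$ is therefore a convex combination of
$\Phi(v,\sigma_+^2)$ and $\Phi(v,\sigma_-^2)$.
Both numbers lie in the closed unit disc by Lemma \ref{Ldiag}.
\end{proof}

Since Theorem \ref{Tnec} uses only $z_0=0$, the threshold stays the same if $z_0$
is required to be real or if the bound on $|z_0|$ is tightened.

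\section{Application and discussion}\label{appl}
Consider (\ref{PDE}) on the unit square with a periodic boundary condition, and
take a uniform grid with mesh widths $h_1,h_2$.
Let $\nabla_j$ and $\Lambda_j$ be the three-point central differences for the first
and second derivative in the $j$-th direction.
With a parameter $\beta\in[-1,1]$, we set
\begin{equation}\label{FD}
A_0=2d_{12}\left(\nabla_1\nabla_2+\tfrac14\beta h_1h_2\Lambda_1\Lambda_2\right),\qquad
A_j=d_{jj}\Lambda_j+c_j\nabla_j\quad(j=1,2).
\end{equation}
This is the family of nine-point discretizations considered in
\cite{IHM11,IHW07}.
Grid functions are measured by $\|V\|=(h_1h_2\sum|V_l|^2)^{1/2}$, and matrices by
the induced norm.

\begin{theorem}\label{Tconst}
Let $c$ and $D$ be constant, with $D$ positive semi-definite, and let
$\theta\ge\theta_*$.
Then the HV scheme with $(\ref{FD})$ satisfies $\|\cT\|\le1$ for all $\Delta t$,
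$h_1$, $h_2$.
The same is true if $c_j\nabla_j$ is replaced by any circulant FD approximation
whose eigenvalues have nonpositive real part.
\end{theorem}

\begin{proof}
The discrete Fourier modes form an orthogonal basis of common eigenvectors of the
$Z_j$.
For the mode with angles $\phi_1,\phi_2$, the eigenvalues satisfy
$\Re z_j\le-2d_{jj}\Delta t\,h_j^{-2}(1-\cos\phi_j)$ for $j=1,2$, and
\[
z_0=\frac{2d_{12}\Delta t}{h_1h_2}
\left[-\sin\phi_1\sin\phi_2+\beta(1-\cos\phi_1)(1-\cos\phi_2)\right].
\]
By the Cauchy--Schwarz inequality, the square of the bracket is at most
$4(1-\cos\phi_1)(1-\cos\phi_2)$.
Together with $d_{12}^2\le d_{11}d_{22}$ this gives (\ref{cond}), as in
\cite{IHW07}, and Theorem \ref{Tmain} applies.
\end{proof}

We turn to variable coefficients and ask for bounds that survive when convection
dominates.
Consider
\begin{equation}\label{PDEeps}
u_t=\varepsilon\,(d_{11}u_{xx}+2d_{12}u_{xy}+d_{22}u_{yy})+c_1u_x+c_2u_y ,\qquad
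0\le\varepsilon\le1 .
\end{equation}
Here $d_{ij}$, $c_j$ are fixed real $C^\infty$ functions of $(x,y)$ with period one
in both variables.
We assume that $d_{11},d_{22}>0$ and $d_{12}^2\le d_{11}d_{22}$, so $D$ may be
singular.
We use (\ref{FD}) with $\varepsilon D$ in place of $D$, with $\beta=0$ and
$h_1=h_2=h$.
The coefficients are evaluated at the grid points, and $\Delta t\le1$.
Finally we assume that, for a fixed constant $K$,
\begin{equation}\label{hyp}
c_1\text{ and }c_2\text{ have no zeros},\qquad\text{or}\qquad
\Delta t\le K(h+\varepsilon).
\end{equation}
In Lemma \ref{Lalg} and Theorems \ref{Tvar} and \ref{Tconv}, constants may depend
on $\theta$, $K$ and the coefficient functions, but not on $h$, $\Delta t$,
$\varepsilon$.

The passage from frozen to variable coefficients by a G{\aa}rding-type inequality
is due to Lax \& Nirenberg \cite{LN66}.
To cover the hyperbolic and parabolic regimes together, we use the stronger
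inequality of Fefferman \& Phong \cite{FP78} and the scaling
\[
\hbar=\max\{h,\sqrt{\varepsilon\Delta t},\Delta t\},\quad
\mu=\frac h\hbar,\quad\alpha=\frac{\varepsilon\Delta t}{\hbar^2},\quad
\gamma=\frac{\Delta t}{\hbar},\quad\delta=\max\{\alpha,\gamma\}.
\]
These numbers lie in $[0,1]$, at least one of $\mu,\alpha,\gamma$ equals one, and
\begin{equation}\label{small}
\gamma\hbar=\Delta t,\qquad0<\delta\hbar^2\le\Delta t .
\end{equation}
For $\eta\in\R^2$ and $j=1,2$ put
\[
r_j=\frac{\sin(\mu\eta_j)}{\mu},\qquad s_j=\frac{2\sin(\mu\eta_j/2)}{\mu},\qquad
m_j=1+\alpha s_j^2+\gamma|r_j| .
\]
Then $|r_j|\le|s_j|$, and all derivatives of positive order of $r_j$, $s_j$ are
bounded by one.
In particular, $m_j(\eta)\le2(1+|\eta-\eta'|)^2m_j(\eta')$.
A product of integer powers of $m_1$ and $m_2$ will be called a {\it weight}.

For a weight $m$, let $S(m)$ consist of the smooth functions $a(\mathbf x,\eta)$ on
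$\R^2\times\R^2$, depending on $h,\Delta t,\varepsilon$, for which $a$ and each of
its derivatives is bounded by a constant times $m$.
Let $\Op(a)=a^w(\mathbf x,-\ii\hbar\partial_{\mathbf x})$ be the Weyl quantization
on $\R^2$.
It satisfies $\Op(a)^*=\Op(\bar a)$.
We need three known facts; see \cite[Ch.~4]{Z12} for the first two and \cite{FP78},
\cite[Thm.~18.6.8]{Ho85} for the third.
\begin{itemize}
\item[(F1)] If $a\in S(m)$ and $b\in S(\tilde m)$, then $\Op(a)\Op(b)=\Op(a\#b)$,
where $a\#b=ab+\frac{\hbar}{2\ii}\{a,b\}+\hbar^2\rho(a,b)$.
Here $\{a,b\}=\partial_\eta a\cdot\partial_{\mathbf x}b-\partial_{\mathbf x}a\cdot\partial_\eta b$,
and $\rho(a,b)\in S(m\tilde m)$ is bilinear in $a,b$.
\item[(F2)] If $a\in S(1)$, then $\Op(a)$ has norm at most $C$ on $L^2(\R^2)$.
\item[(F3)] If $a\in S(1)$ and $a\ge0$, then $\Op(a)\ge-C\hbar^2$ on $L^2(\R^2)$.
\end{itemize}
Each bound in (F1)--(F3) depends only on finitely many of the constants in the
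symbol estimates and on the above inequality for $m_j$.

Let $\Sigma(m)$ be the set of those $a\in S(m)$ for which
\[
\Im a\in\gamma S(m)\qquad\text{and}\qquad a=a_0+\delta a_1
\]
with $a_0,a_1\in S(m)$ and $a_0$ independent of $\eta$.
We write $A\in\cA(m)$ and $A\sim a$ if
\[
A=\Op(a+\ii\hbar\delta\,a'+\Delta t\,a''),\qquad
a\in\Sigma(m),\quad a',a''\in S(m),\quad a'\text{ real}.
\]
The middle term can be much larger than $\Delta t$, but it is skew-adjoint.
The relation $\sim$ clearly respects real linear combinations, and
$A^*\sim\bar a$.
It respects products as well.

\begin{lemma}\label{Lalg}
If $A\sim a$ in $\cA(m)$ and $B\sim b$ in $\cA(\tilde m)$, then $AB\sim ab$ in
$\cA(m\tilde m)$.
\end{lemma}

\begin{proof}
Write $S=S(m\tilde m)$.
The product rule gives $ab\in\Sigma(m\tilde m)$.
Since $\Op(a_0)$ and $\Op(b_0)$ are multiplication operators,
$\{a_0,b_0\}=\rho(a_0,b_0)=0$.
By bilinearity, $\{a,b\}$ and $\rho(a,b)$ belong to $\delta S$.
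By (F1) and (\ref{small}), the symbol of $AB$ is then, up to a term in
$\Delta t\,S$,
\[
ab+\ii\hbar\delta\,e,\qquad e=a'b+ab'-\frac{1}{2\delta}\{a,b\}\in S .
\]
Every term of $\Im e$ contains $\Im a$, $\Im b$ or one of their derivatives as a
factor.
Hence $\delta\,\Im e\in\gamma S$, and so $\hbar\delta\,\Im e\in\Delta t\,S$.
We may thus replace $e$ by $\Re e$.
\end{proof}

\begin{theorem}\label{Tvar}
Let $\theta\ge\theta_*$, let $(\ref{PDEeps})$ be discretized as above, and assume
$(\ref{hyp})$.
There are $C,\tau_0>0$, independent of $h$, $\Delta t$ and $\varepsilon\in[0,1]$,
such that for $\Delta t\le\tau_0$ the matrix $P$ is invertible,
$\|P^{-1}\|+\|W\|\le C$, and
\[
\|\cT\|\le1+C\Delta t .
\]
In particular, $\|\cT^n\|\le e^{Ct_n}$ for all $n\ge0$.
\end{theorem}

\begin{proof}
We first let the difference operators $Z_j$ act on $L^2(\R^2)$.
Their frozen-coefficient symbols are
\[
z_0=-2\alpha d_{12}r_1r_2,\qquad z_j=-\alpha d_{jj}s_j^2+\ii\gamma c_jr_j\quad(j=1,2),
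\]
and these satisfy (\ref{cond}) at each point $(\mathbf x,\eta)$.
In each of the cases $\mu=1$, $\alpha=1$, $\gamma=1$ we have $|r_j|\le m_j$, so
$r_j\in S(m_j)$.
Also $\alpha s_j^2\in\delta S(m_j)$.
This is clear if $\delta=1$; if $\delta<1$, then $\mu=1$ and $|s_j|\le2$.
Put $m=m_1m_2$.
It follows that $\alpha s_j^2,\ \ii\gamma r_j\in\Sigma(m_j)$ and
$\alpha r_1r_2\in\Sigma(m)$, while the coefficient functions lie in $\Sigma(1)$.
Now
\[
Z_0=-2\,\Op(d_{12})\Op(\alpha r_1r_2),\qquad
Z_j=-\Op(d_{jj})\Op(\alpha s_j^2)+\Op(c_j)\Op(\ii\gamma r_j),
\]
so Lemma \ref{Lalg} gives $Z\sim z_0+z$ and $P\sim p$ in $\cA(m)$.
Moreover, $z_0+z$ and $p-1$ belong to $\delta S(m)$.

Assumption (\ref{hyp}) is used only to obtain
\begin{equation}\label{elliptic}
m_j\le C\,|1-\theta z_j|\qquad(j=1,2).
\end{equation}
The real part of $1-\theta z_j$ controls $1+\alpha s_j^2$.
If $c_j$ has no zeros, the imaginary part controls $\gamma|r_j|$.
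Otherwise, either $\Delta t\le2Kh$, and then $\gamma|r_j|\le\gamma/\mu\le2K$, or
$\Delta t\le2K\varepsilon$, and then $\gamma^2r_j^2\le2K\alpha s_j^2$.
This proves (\ref{elliptic}).

By (\ref{elliptic}), $1/p\in S(1/m)$ and
$\Im(1/p)=-\Im p/|p|^2\in\gamma S(1/m)$.
Hence $1/p\in\Sigma(1/m)$: take $a_0=0$ if $\delta=1$, and $a_0=1$ if $\delta<1$,
in which case $1\le m\le36$.
By Lemma \ref{Lalg},
\[
\Op(1/p)\,P=\Op(1+\ii\hbar\delta\,e'+\Delta t\,e''),\qquad
e',e''\in S(1),\quad e'\text{ real}.
\]
Define $Q=\Op(1-\ii\hbar\delta\,e')\,\Op(1/p)$.
Then $Q\sim1/p$ in $\cA(1/m)$, and $QP=I+\cO(\Delta t)$ in operator norm by (F2)
and (\ref{small}).
An approximate right inverse is obtained in the same way.
So for small $\Delta t$ the operator $P$ is invertible, with
$P^{-1}=(QP)^{-1}Q$.
Both $Q$ and $QZ$ lie in $\cA(1)$ and are thus uniformly bounded.
Consequently
\[
P^{-1}=Q+\cO(\Delta t),\qquad W=QZ+\cO(\Delta t),\qquad\cT=\cT_1+\cO(\Delta t),
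\]
where $\cT_1=I+2QZ-Q^2Z+\frac12(QZ)^2$.

By Lemma \ref{Lalg} we have, in $\cA(1)$,
\[
I-\cT_1^*\cT_1\sim f:=1-|T_\theta(z_0,z_1,z_2)|^2 .
\]
Taking self-adjoint parts gives $I-\cT_1^*\cT_1=\Op(f)+\cO(\Delta t)$.
Theorem \ref{Tmain} says that $f\ge0$, and $f\in\delta S(1)$ because
$(z_0+z)/p\in\delta S(1)$.
Applying (F3) to $f/\delta$ yields $\Op(f)\ge-C\delta\hbar^2\ge-C\Delta t$.
This proves the asserted bounds on $L^2(\R^2)$.

It remains to pass to the grid.
Consider the $*$-algebra of finite sums $B$ of shifts by vectors in
$h\mathbb{Z}^2$, multiplied by continuous periodic coefficients.
Restriction to periodic grid functions is a unital homomorphism $B\mapsto B_h$, and
$\|B_h\|\le\|B\|$.
To see the latter, let $V$ be a periodic grid function.
Apply $B$ to the function that equals $V_l$ on a square of side $\omega<h$ around
each grid point $lh\in[0,L)^2$ and vanishes elsewhere, and let first $\omega\to0$
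and then $L\to\infty$.
The homomorphism extends, with the same bound, to the norm closure of the algebra.
This closure contains $P^{-1}=(P^*P)^{-1}P^*$, since $(P^*P)^{-1}$ is a limit of
polynomials in $P^*P$.
So the invertibility of $P$ and all the bounds carry over.
\end{proof}

Stability leads to an error bound with the same uniformity.

\begin{theorem}\label{Tconv}
Under the assumptions of Theorem \ref{Tvar}, let $u$ be a smooth periodic solution
of $(\ref{PDEeps})$ on $[0,\bar t\,]$, and let $U_0=u(0)$ on the grid.
Then for $\Delta t\le\tau_0$ and $t_n\le\bar t$,
\[
\|u(t_n)-U_n\|\le C\,(\Delta t^2+h^2)\max_{0\le t\le\bar t}\|u(t)\|_{C^{10}} ,
\]
where $C$ may depend on $\bar t$ but not on $u$, $h$, $\Delta t$, $\varepsilon$.
\end{theorem}

\begin{proof}
Put $X=I-P$.
From $P^{-1}=I+P^{-1}X=I+X+P^{-1}X^2$ and (\ref{matrix}) we get
\[
\cT=I+Z+\tfrac12Z^2+\tfrac12P^{-1}(XZ^2+ZXZ)
+\left(\tfrac12W-P^{-1}\right)P^{-1}X^2Z .
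\]
For smooth $\varphi$ one has $\|Z\varphi\|_{C^l}\le C\Delta t\|\varphi\|_{C^{l+2}}$
and $\|X\varphi\|_{C^l}\le C\Delta t\|\varphi\|_{C^{l+4}}$.
Let $M$ be the maximum in the statement.
As $P^{-1}$ and $W$ are uniformly bounded, the last two terms above, applied to
$u(t_{n-1})$, have norm at most $CM\Delta t^3$.
By Taylor expansion, $(I+Z+\frac12Z^2)u(t_{n-1})$ differs from $u(t_n)$ by at most
$CM\Delta t(\Delta t^2+h^2)$.
Summing these local errors with the bound $\|\cT^n\|\le e^{Ct_n}$ completes the
proof.
\end{proof}

Every frozen-coefficient problem is unconditionally stable, so one might expect
(\ref{hyp}) to be superfluous.
It is not.
In the following example $A_1$ and $A_2$ are skew-symmetric, and the semi-discrete
solution has constant norm.
The proof uses the classical ansatz of geometrical optics.

\begin{theorem}\label{Tex}
Let $\theta\ge\theta_*$ and consider $u_t=\frac12\sin(2\pi y)\,u_x+u_y$.
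Let $\Delta t=\nu h$ with fixed $\nu\ge1/\theta$, and let $1/h$ run through the
multiples of four.
Then
\[
\liminf_{h\to0}\ \max_{t_n\le1}\|\cT^n\|\ge\tfrac13(\theta\nu)^{1/3}.
\]
\end{theorem}

\begin{proof}
In this proof the $\cO$-terms may depend on $\nu$ and on the amplitude $\varphi$.
With $c_1(y)=\frac12\sin(2\pi y)$, define
\[
\psi(y)=-\int_0^y\arcsin c_1(s)\,ds,\qquad
e_h=\exp\!\big(\ii\,(\tfrac12\pi x+\psi(y))/h\big).
\]
Both functions have period one.
Put $\chi=\cos\psi'=(1-c_1^2)^{1/2}$ and
$\mathcal L\varphi=\chi\varphi_y+\frac12\chi'\varphi$.
For smooth periodic $\varphi=\varphi(y)$, Taylor expansion gives
\[
Z_1(e_h\varphi)=\ii\nu c_1e_h\varphi,\qquad
Z_2(e_h\varphi)=e_h\,(-\ii\nu c_1\varphi+\Delta t\,\mathcal L\varphi)+\cO(h^2).
\]
Let $q=1/(1+\theta^2\nu^2c_1^2)$.
Since $\|Z_j\|\le\nu$ and $\|P^{-1}\|\le1$, we find successively
\[
P^{-1}(e_h\varphi)=e_hq\varphi+\cO(h),\qquad
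W(e_h\varphi)=\Delta t\,e_hq\,\mathcal L\varphi+\cO(h^2),
\]
and $W^2(e_h\varphi)=\cO(h^2)$.
Hence
\[
\cT(e_h\varphi)=e_h\,(\varphi+\Delta t\,\Gamma\mathcal L\varphi)+\cO(h^2),\qquad
\Gamma=2q-q^2 .
\]
Let $\varphi(t,y)$ be a smooth periodic solution of
$\varphi_t=\Gamma\mathcal L\varphi$.
Theorem \ref{Tvar} with $\varepsilon=0$ and $K=\nu$ allows us to sum the errors,
and so
\[
\cT^n(e_h\varphi(0))=e_h\varphi(t_n)+\cO(h)\qquad(t_n\le1).
\]
The lower limit in the theorem is therefore at least
$\|\varphi(t)\|_{L^2}/\|\varphi(0)\|_{L^2}$ for each $t\in(0,1)$.

The operator $\mathcal L$ is skew-symmetric, so
$\int_0^1|\varphi|^2\,\Gamma^{-1}dy$ is constant in time.
The support of $\varphi$ moves along the curves $y'=-\Gamma\chi$.
Take $y_0=\frac14(\theta\nu)^{-2/3}\le\frac14$.
On $[0,y_0]$ we have $2y\le c_1(y)\le\pi y$, $\chi\ge\frac12$ and
$q\le\Gamma\le2q$.
The curve that starts at $y_0$ reaches $0$ at the time
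\[
t_*=\int_0^{y_0}\frac{dy}{\Gamma\chi}
\le2\left(y_0+\tfrac13\pi^2\theta^2\nu^2y_0^3\right)
\le\frac12+\frac{\pi^2}{96}<1 .
\]
As the support of $\varphi(0)$ shrinks to $y_0$, that of $\varphi(t_*)$ shrinks
to $0$, and
\[
\frac{\|\varphi(t_*)\|_{L^2}^2}{\|\varphi(0)\|_{L^2}^2}\longrightarrow
\frac{\Gamma(0)}{\Gamma(y_0)}\ge\frac{1}{2q(y_0)}\ge2\theta^2\nu^2y_0^2
=\tfrac18(\theta\nu)^{2/3}.
\]
Taking square roots gives the assertion.
\end{proof}

For constant coefficients, Theorem \ref{Tmain} settles the choice of $\theta$: the
explicit treatment of the mixed derivative imposes no restriction beyond the one
already caused by convection.
For variable coefficients, the same values of $\theta$ give bounds that are uniform
in the diffusion.
Theorem \ref{Tex} shows that if a convection coefficient changes sign, these bounds
can deteriorate with the Courant number $\Delta t/h$, however small $\Delta t$ is.

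Theorem \ref{Tmain} has no counterpart for three directions with arbitrary
convection, for the familiar reason discussed in \cite{HV03}.
With three factors in $p$, $z_0=0$ and $z_1=z_2=z_3=\ii y$, the stability function
equals $1+6\theta^{-3}y^{-2}+\cO(y^{-3})$ as $y\to\infty$, whatever the value of
$\theta$.
Finally, Theorem \ref{Tvar} does not cover Dirichlet boundaries, nonuniform grids,
or coefficients $d_{jj}$ that vanish on part of the domain, as they do in the
Heston model.
Uniform stability in those situations is left open here.

\end{document}
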